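\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title{Many lines cover half the space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lund, Saraf, and Wolf conjectured that $\Omega(q^3)$ lines in $\mathbb{F}_q^3$, with $O(q)$ of them in any plane, cover all but a $o(1)$ fraction of the space. A classical family of tangent lines to a quadric covers only half of it. We prove that one half is the right answer: every such set of lines covers at least $(1/2-o(1))q^3$ points. In fact $\omega(q^{5/2})$ lines suffice, and $\omega(q^2)$ lines suffice if $q$ is prime. Both exponents are optimal. The result holds in every dimension and over every finite field.

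The proof adapts an idea of Yu and Zhao from the joints problem. On a singular hypersurface containing the lines, we let the order of vanishing of a polynomial vary from point to point so that every point imposes the same number of linear conditions.
\end{abstract}

\maketitle

\section{Introduction}

How small can the union of $N$ lines in $\FF_q^3$ be? Many lines can be packed into a few planes, so one assumes that no plane contains too many of them. Lund, Saraf, and Wolf~\cite{LSW18} conjectured that $\Omega(q^3)$ lines, with $O(q)$ in any plane, always cover $(1-o(1))q^3$ points. They proposed this as a route to the Nikodym problem in three dimensions. The following example shows that such lines may cover only half of the space.

\begin{example}\label{ex:quadric}
Let
\[
K=\{x\in\FF_q^3 : x_1x_2+x_3=y^2+y \text{ for some } y\in\FF_q\},
\]
so that $|K|\le (q^3+q^2)/2$. For all $a,b,s\in\FF_q$, the set $K$ contains the line
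\[
t\mapsto \bigl(t,\ a+s^2t,\ b^2+b+(2bs+s-a)t\bigr),
\]
as one sees by taking $y=b+st$. This gives at least $q^3/2$ distinct lines, with at most $2q$ in any plane (see Section~\ref{sec:sharp}).
\end{example}

For odd $q$ these lines form about half of the tangents to a quadric. This splitting of the tangents is classical and underlies, for instance, the construction of Bruen and Drudge~\cite{BD99}. We claim no novelty for the example, or for the observation that it contradicts the conjecture. The problem that remains is to find the true minimum.

The earlier lower bounds that we know of are as follows. A second moment argument shows that any $cq^3$ lines cover at least $(c/(1+c)-o(1))q^3$ points; see~\cite{LSW18}, and~\cite{Obe16} for bounds up to constant factors in all dimensions. Wolff~\cite{Wol99} showed that $q^2$ lines with $O(q)$ in any plane cover $\Omega(q^{5/2})$ points. When $q$ is prime, Ellenberg and Hablicsek~\cite{EH16} improved this to $\Omega(q^3)$; see also Koll\'ar~\cite{Kol15}. When $q$ is a square, the Hermitian surface shows that Wolff's bound cannot be improved~\cite{MT04}.

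Our main result is that Example~\ref{ex:quadric} is optimal, even among much smaller sets of lines.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\ge3$ there is a constant $C_n$ such that the following holds for all prime powers $q$. If $N$ lines in $\FF_q^n$ have at most $B$ in any hyperplane, and $N>qB$, then their union has size at least
\[
\left(\frac12-\frac{C_n\,q^{2n-7/2}}{N-qB}\right)q^n .
\]
\end{theorem}

In particular, for each fixed $0<c\le 1/2$ and $A\ge2$, the smallest union of at least $cq^3$ lines in $\FF_q^3$ with at most $Aq$ in any plane has size
\[
\tfrac12q^3+O_{c,A}(q^{5/2}).
\]
The lower bound $(1/2-o(1))q^3$ persists for $N=\omega(q^{5/2})$ lines with at most $N/(2q)$ in any plane. For general $q$ and $N=o(q^3)$, we are not aware of an earlier bound giving any positive density. The constant $1/2$, the exponent $2n-7/2$, and the threshold $qB$ are all best possible.

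Theorem~\ref{thm:main} follows from a description of the lines inside a set of density less than one half.

\begin{theorem}\label{thm:structure}
Let $n\ge3$ and $0<\epsilon<1/2$, and let $K\subseteq\FF_q^n$ satisfy $|K|\le(1/2-\epsilon)q^n$. Then there is a set of fewer than $q$ hyperplanes such that all but at most $C_nq^{2n-7/2}/\epsilon$ of the lines contained in $K$ lie in one of them.
\end{theorem}

The closest sharp result is the theorem of Bukh and Chao~\cite{BC21} that the minimum density of a Kakeya set in $\FF_q^n$ is $2^{1-n}+o(1)$. It completed a line of work on the polynomial method with multiplicities~\cite{Dvi09,SS08,DKSS13}. Those arguments rely on having a line in every direction, and here there is no hypothesis on directions. For recent work on Nikodym sets, see~\cite{CY26,HPVZ26,Tao25}.

Our key tool comes from the work of Yu and Zhao~\cite{YZ23} on the sharp constant in the joints theorem, which was extended to varieties in~\cite{TYZ22}. They give each point its own order of vanishing. Along a line, all of these orders drop by one common amount. They then choose the orders so that every point imposes the same number of linear conditions, which turns a count of conditions into a count of points.

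We apply this idea on a singular hypersurface. The lines inside a set of density at most $1/2$ lie on a hypersurface of degree $O(q)$. On a component of degree $\Delta$, vanishing at a point costs more when the point is more singular. Equalizing the costs shows that, if the component carries many of the lines, then they cover at least about a $\Delta/(q+\Delta)$ fraction of the space. The same inequality with constant orders, combined with a count of tangent lines, shows that such a component is either a hyperplane or has $\Delta\ge(1-o(1))q$. Together these give the constant $1/2$.

We prove Theorems~\ref{thm:main} and~\ref{thm:structure} in Section~\ref{sec:proof}. In Section~\ref{sec:prime} we lower the exponent to $2n-4$ for prime $q$. Section~\ref{sec:sharp} contains the matching constructions.

\section{Proof of the main theorem}\label{sec:proof}

Throughout, $n\ge3$ and implied constants depend only on $n$. Let $\FF$ be the algebraic closure of $\FF_q$, and let $R=\FF[x_1,\dots,x_n]$. Irreducibility is always meant in $R$, and $Z(\cdot)$ denotes a zero set in $\FF^n$. Write $\phi(x)=(x_1^q,\dots,x_n^q)$ for the Frobenius map. An affine subspace of $\FF^n$ is preserved by $\phi$ exactly when it is defined over $\FF_q$. Put
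\[
\Lambda=(q^2+q)^{n-3}=O(q^{2n-6}).
\]

Unless we say otherwise, a \emph{line} is a line of $\FF_q^n$, and ``$p\in\ell$'' ranges over its $q$ points. We say that $\ell$ \emph{lies on} $Z(f)$ if $f$ vanishes on the whole extension of $\ell$ to $\FF^n$.

Let $\fm_p\subset R$ be the ideal of a point $p$. For nonzero $f\in R$, let $\mult_pf$ be the largest $k$ with $f\in\fm_p^k$. Let $(\cO_\ell,\fm_\ell)$ be the localization of $R$ at the ideal of the extended line $\ell$, and let $\ord_\ell f$ be the largest $\mu$ with $f\in\fm_\ell^\mu$. In coordinates where $\ell$ is the $x_1$-axis, this is the least total degree in $x_2,\dots,x_n$ of a monomial of $f$. We call $\ell$ a \emph{simple line} of $f$ if $\ord_\ell f=1$.

The first lemma is standard in the method of multiplicities.

\begin{lemma}\label{lem:line}
For every nonzero $f\in R$ and every line $\ell$,
\[
\sum_{p\in\ell}\mult_pf\le\deg f+(q-1)\ord_\ell f.
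\]
\end{lemma}

\begin{proof}
Take $\ell$ to be the $x_1$-axis and let $\mu=\ord_\ell f$. Some monomial of degree $\mu$ in $x_2,\dots,x_n$ has a nonzero coefficient $h(x_1)$ in $f$. This coefficient has degree at most $\deg f-\mu$, and it vanishes to order at least $\mult_pf-\mu$ at each $p\in\ell$.
\end{proof}

Suppose that $g$ is irreducible, $\ell$ lies on $Z(g)$, and $g\nmid f$. Let $\nu_\ell(f)$ be the largest $\nu$ such that $f\in\fm_\ell^\nu+g\cO_\ell$. This is the order of $f$ along $\ell$ as a function on $Z(g)$, and it is finite by Krull's intersection theorem.

We use the following form of B\'ezout's theorem \cite[Sections 8.2, 8.4, 12.3 and Corollary 12.4]{Ful98}. If $f_1,\dots,f_{n-1}\in R$ are nonzero and $Z(f_1,\dots,f_{n-1})$ has dimension at most one, then the lengths of the rings $\cO_\ell/(f_1,\dots,f_{n-1})$ sum to at most $\prod_i\deg f_i$. Moreover, if $u_i\in\fm_\ell^{\mu_i}$ for $1\le i\le n-1$, then $\cO_\ell/(u_1,\dots,u_{n-1})$ has length at least $\prod_i\mu_i$.

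\begin{lemma}\label{lem:bezout}
Let $g$ be irreducible of degree $\Delta$.
\begin{enumerate}
\item[(a)] If $g\nmid f$, then $\sum_\ell\nu_\ell(f)\ord_\ell g\le\Delta\Lambda\deg f$, where the sum is over the lines on $Z(g)$.
\item[(b)] At most $\Delta(q^2+q)\Lambda$ lines lie on $Z(g)$.
\item[(c)] The sum of $\ord_\ell g$ over all lines with $\ord_\ell g\ge2$ is at most $\Delta^2\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the $2\times2$ minors of the matrix with rows $\phi(x)-x$ and $\phi^2(x)-x$. They have degree at most $q^2+q$, and they vanish on the union $U\subset\FF^n$ of all extended lines. Conversely, suppose that they all vanish at $x$. If $\phi(x)=x$, then $x\in U$. Otherwise the $\FF$-line through $x$ and $\phi(x)$ contains $\phi^2(x)$, so it is preserved by $\phi$, and again $x\in U$. Thus the common zero set of the $M_{ij}$ is $U$, which has dimension one.

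The set $Z(f,g)$ has dimension at most $n-2$. Since $\FF$ is infinite, we can successively choose nonzero linear combinations $h_1,\dots,h_{n-3}$ of the minors so that $h_i$ does not vanish identically on any component of $Z(f,g,h_1,\dots,h_{i-1})$ of dimension at least two. Then $Z(f,g,h_1,\dots,h_{n-3})$ has dimension at most one. In $\cO_\ell$ we may replace $f$ by an element of $\fm_\ell^{\nu_\ell(f)}$ without changing the ideal $(f,g,h_1,\dots,h_{n-3})$, and each $h_i$ lies in $\fm_\ell$. So (a) follows from B\'ezout's theorem.

For (b), apply (a) to a minor that is not divisible by $g$, which exists since $\dim Z(g)\ge2$. For (c), note that $g$ has a nonzero partial derivative, since otherwise it would be a power of another polynomial. This derivative is not divisible by $g$ and vanishes on every line with $\ord_\ell g\ge2$, so (a) applies.
\end{proof}

The next lemma takes the place of the vanishing lemma in~\cite{YZ23}. The prescribed orders $\alpha_p$ are arbitrary, and every $p\in\ell$ is allowed to be a singular point of $Z(g)$.

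\begin{lemma}\label{lem:vanishing}
Let $g$ be irreducible of degree $\Delta$, and let $\ell$ be a simple line of $g$. Let $\alpha_p$ be a nonnegative integer for each $p\in\ell$. Suppose that $g\nmid f$ and that $f\in\fm_p^{\alpha_p}+(g)$ for all $p\in\ell$. Then
\[
\sum_{p\in\ell}\alpha_p\le\deg f+(q+2\Delta)\,\nu_\ell(f).
\]
\end{lemma}

\begin{proof}
Choose affine coordinates $(x,y,z)$, with $y=(y_1,\dots,y_{n-2})$, in which $\ell$ is the $x$-axis. Write
\[
g=\sum_{i,j}g_{ij}(x)\,y^iz^j,\qquad \deg g_{ij}\le\Delta-|i|-j,
\]
where $i$ is a multi-index. We have $g_{00}=0$. As $\ell$ is simple, we may permute the last $n-1$ coordinates so that $w:=g_{01}$ is nonzero. We clear denominators as in Eisenstein's theorem on algebraic power series, by setting
\[
\tilde g(x,Y,Z)=w^{-2}g(x,w^2Y,wZ)=Z+\sum_{2|i|+j\ge2}g_{ij}\,w^{2|i|+j-2}\,Y^iZ^j.
\]
Each term of the last sum is divisible by $Z^2$ or by one of the variables $Y$. Hence iterating $Z\mapsto Z-\tilde g(x,Y,Z)$, starting from $0$, converges to a power series $\psi\in\FF[x][[Y]]$ with $\psi(x,0)=0$ and $\tilde g(x,Y,\psi)=0$. Define a ring homomorphism
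\[
\Phi\colon R\to\FF[x][[Y]],\qquad \Phi(F)=F(x,w^2Y,w\psi).
\]
Then $\Phi(g)=0$. Since $w$ is a unit in $\FF(x)$, the map $\Phi$ identifies the completion $\FF(x)[[y,z]]/(g)$ of $\cO_\ell/(g)$ with $\FF(x)[[Y]]$. So the order of $\Phi(f)$ in the variables $Y$ is $\nu:=\nu_\ell(f)$. Let $h\in\FF[x]$ be a nonzero coefficient in $\Phi(f)$ of a monomial of degree $\nu$ in $Y$.

To bound $\deg h$, put $e=\Delta-1$, so that $\deg w\le e$. Give $x$ weight $1$, each variable $Y$ weight $1-2e$, and $Z$ weight $1-e$. Every monomial of $Z-\tilde g$ has weight at most
\[
(e+1-|i|-j)+e(2|i|+j-2)+|i|(1-2e)+j(1-e)=1-e.
\]
By induction along the iteration, every monomial of $\psi$ has weight at most $1-e$. Thus all monomials of $x$, $w^2Y$, and $w\psi$ have weight at most $1$, and all monomials of $\Phi(f)$ have weight at most $\deg f$. It follows that
\[
\deg h\le\deg f+(2e-1)\nu\le\deg f+2\Delta\nu.
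\]

Finally, let $p=(c,0,0)\in\ell$. The map $\Phi$ sends $\fm_p$ into the ideal $(x-c,Y)$ and sends $g$ to zero. Hence $\Phi(f)\in(x-c,Y)^{\alpha_p}$, and $h$ vanishes to order at least $\alpha_p-\nu$ at $c$. Therefore $\sum_{p\in\ell}(\alpha_p-\nu)\le\deg h$, which gives the claim.
\end{proof}

For the next three lemmas, fix an irreducible polynomial $g$ of degree $\Delta$, and write
\[
k_p=\mult_pg,\qquad E=\Delta(q+2\Delta)\Lambda.
\]

\begin{lemma}\label{lem:weights}
Let $\cL$ be a set of $N\ge1$ simple lines of $g$, with union $P\subseteq\FF_q^n$. Suppose that the positive real numbers $(a_p)_{p\in P}$ satisfy $\sum_{p\in P}k_pa_p^{n-1}\le\Delta$. Then
\[
\sum_{\ell\in\cL}\sum_{p\in\ell}a_p\le N+E.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $\sum_pk_pa_p^{n-1}<\Delta$. Let $D$ be a large integer and put $\alpha_p=\lceil a_pD\rceil$. In this proof $o(1)$ refers to $D\to\infty$ with everything else fixed.

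The polynomials of degree at most $D$, taken modulo $g$, form a space of dimension
\[
\binom{D+n}{n}-\binom{D-\Delta+n}{n}=(\Delta+o(1))\frac{D^{n-1}}{(n-1)!}.
\]
Multiplication by $g$ embeds $R/\fm_p^{\alpha_p-k_p}$ into $R/\fm_p^{\alpha_p}$, so
\[
\dim R/(\fm_p^{\alpha_p}+(g))=\binom{\alpha_p+n-1}{n}-\binom{\alpha_p-k_p+n-1}{n}=(k_pa_p^{n-1}+o(1))\frac{D^{n-1}}{(n-1)!}.
\]
Hence, for large $D$, there is a polynomial $f$ of degree at most $D$ with $g\nmid f$ and $f\in\fm_p^{\alpha_p}+(g)$ for all $p\in P$. By Lemmas~\ref{lem:vanishing} and~\ref{lem:bezout}(a),
\[
D\sum_{\ell\in\cL}\sum_{p\in\ell}a_p\le ND+(q+2\Delta)\sum_{\ell\in\cL}\nu_\ell(f)\le ND+ED.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:equal}
With $\cL$, $N$, and $P$ as in Lemma~\ref{lem:weights}, we have
\begin{equation}\label{eq:density}
|P|\ge\left(1-\frac{(n-1)E}{N}\right)\frac{\Delta}{q+\Delta}\,q^n
\end{equation}
and
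\begin{equation}\label{eq:mass}
\sum_{p\in P}k_p\ge\left(1-\frac{(n-1)E}{N}\right)\Delta q^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
For~\eqref{eq:density}, choose the orders so that all points have the same cost, that is,
\[
k_pa_p^{n-1}=\Delta/|P|\qquad\text{for all }p\in P.
\]
By Lemma~\ref{lem:line}, the average of $k_p$ over a simple line is at most $(q+\Delta)/q$. The function $t\mapsto t^{-1/(n-1)}$ is convex and decreasing, so every $\ell\in\cL$ satisfies
\[
\sum_{p\in\ell}a_p\ge q\left(\frac{\Delta}{|P|}\cdot\frac{q}{q+\Delta}\right)^{1/(n-1)}.
\]
By Lemma~\ref{lem:weights}, the right side is at most $1+E/N$. Now rearrange and use $(1+t)^{-(n-1)}\ge1-(n-1)t$.

For~\eqref{eq:mass}, take every $a_p$ equal to $a=(\Delta/\sum_{p\in P}k_p)^{1/(n-1)}$. Lemma~\ref{lem:weights} gives $qa\le1+E/N$, and we rearrange in the same way.
\end{proof}

\begin{remark}
The constant choice of orders gives only~\eqref{eq:mass}. This does not bound $|P|$ well, because Lemma~\ref{lem:line} controls the average of $k_p$ along each line but not its average over $P$. With equal costs, it does not matter how many lines pass through each point.
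\end{remark}

The bound~\eqref{eq:density} reaches one half at $\Delta=q$. We now show that a hypersurface of noticeably smaller degree cannot carry many lines. If it did, then by~\eqref{eq:mass} a typical line would have almost no intersections with it to spare, whereas many lines would be tangent to it to high order.

\begin{lemma}\label{lem:low}
If $2\le\Delta<q$, then the number of lines on $Z(g)$ is
\[
O\!\left(\frac{\Delta\,q^{2n-7/2}}{q-\Delta}\right).
\]
\end{lemma}

\begin{proof}
Put $u=q-\Delta$. If $u^2<2q$, the claim follows from Lemma~\ref{lem:bezout}(b), so assume that $u^2\ge2q$. By Lemma~\ref{lem:bezout}(c), only $O(\Delta q^{2n-5})$ lines on $Z(g)$ are not simple. It remains to bound the number $N$ of simple lines, and we may assume that $N\ge1$.

For a line $\ell$ that does not lie on $Z(g)$ and a point $p\in\ell$, let $i_p(\ell)\ge k_p$ be the order of vanishing of $g|_\ell$ at $p$. We estimate in two ways the quantity
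\[
X=\sum_{\ell\text{ not on }Z(g)}\ \sum_{p\in\ell}\bigl(i_p(\ell)-k_p\bigr).
\]

Each point lies on $\rho=(q^n-1)/(q-1)$ lines, and there are $\rho q^{n-1}$ lines in all. If $\ell$ is not on $Z(g)$, then $\sum_{p\in\ell}i_p(\ell)\le\Delta$. If $\ell$ is on $Z(g)$, then $\sum_{p\in\ell}k_p\le\Delta+q\ord_\ell g$ by Lemma~\ref{lem:line}. Summing over all lines and using Lemma~\ref{lem:bezout}(c) gives
\[
\rho\sum_{p\in\FF_q^n}k_p+X\le\rho\Delta q^{n-1}+q(N+\Delta^2\Lambda).
\]
Apply~\eqref{eq:mass} to the set of all simple lines. Since $E=O(\Delta q^{2n-5})$, we obtain
\begin{equation}\label{eq:upper}
X\le qN+O(\Delta q^{2n-4})+O(\Delta^2q^{4n-7}/N).
\end{equation}

For the lower bound, let $p\in\FF_q^n$ have $k_p=1$, and let $r_p$ be the number of lines on $Z(g)$ through $p$. Let $\theta=(q^{n-2}-1)/(q-1)$ be the number of directions in an $(n-2)$-dimensional subspace of $\FF_q^n$. We claim that $p$ contributes at least $u(r_p-\theta)$ to $X$.

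This is clear if $r_p\le\theta$. Otherwise the $r_p$ lines span the tangent hyperplane $T$ of $Z(g)$ at $p$. So $T$ is defined over $\FF_q$, and it contains $q\theta+1$ lines through $p$. The restriction $g|_T$ is nonzero because $g$ is irreducible and $\Delta\ge2$. Let $\gamma$ be its lowest nonzero homogeneous part at $p$, and let $j=\deg\gamma$, so that $1\le j\le\Delta<q$. By the Schwartz--Zippel lemma, $\gamma$ has at most $jq^{n-2}$ zeros in $\FF_q^{n-1}$. It therefore vanishes in at most
\[
\left\lfloor\frac{jq^{n-2}-1}{q-1}\right\rfloor=j\theta
\]
directions. These include the directions of the $r_p$ lines, so $r_p\le j\theta$. There remain at least $(q-j)\theta\ge u\theta$ lines through $p$ in $T$ on which $\gamma$ does not vanish identically. Such a line is not on $Z(g)$ and has $i_p(\ell)=j$. Thus $p$ contributes at least $u\theta(j-1)\ge u(r_p-\theta)$, as claimed.

By Lemma~\ref{lem:line}, a simple line satisfies $\sum_{p\in\ell}(k_p-1)\le\Delta-1$, so it has at least $u$ points with $k_p=1$. By the Schwartz--Zippel lemma, $g$ has at most $\Delta q^{n-1}$ zeros in $\FF_q^n$. Summing the claim over all $p$ with $k_p=1$ gives
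\begin{equation}\label{eq:lower}
X\ge u(uN-\theta\Delta q^{n-1})\ge u^2N-O(\Delta q^{2n-3}).
\end{equation}

As $q\le u^2/2$, inequalities~\eqref{eq:upper} and~\eqref{eq:lower} yield $u^2N=O(\Delta q^{2n-3}+\Delta^2q^{4n-7}/N)$. Hence
\[
N=O\!\left(\frac{\Delta q^{2n-3}}{u^2}+\frac{\Delta q^{2n-7/2}}{u}\right),
\]
and the second term dominates because $u\ge\sqrt q$.
\end{proof}

It remains to deal with hyperplanes, for which the usual second moment argument is enough. Given $K$ and $\epsilon$, call a hyperplane $H$ of $\FF_q^n$ \emph{heavy} if $|K\cap H|\ge(1-\epsilon)q^{n-1}$.

\begin{lemma}\label{lem:hyperplanes}
Let $K$ and $\epsilon$ be as in Theorem~\ref{thm:structure}. Then there are fewer than $q$ heavy hyperplanes, and every other hyperplane contains at most $2q^{2n-5}/\epsilon$ of the lines contained in $K$.
\end{lemma}

\begin{proof}
Suppose that we can choose $q$ heavy hyperplanes, and let $r(x)$ be the number of them through $x$. Then $\sum_{x\in K}r(x)\ge(1-\epsilon)q^n$, while
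\[
\sum_xr(x)^2\le q\cdot q^{n-1}+q(q-1)q^{n-2}<2q^n.
\]
The Cauchy--Schwarz inequality gives $|K|>(1-\epsilon)^2q^n/2>(1/2-\epsilon)q^n$, a contradiction.

Now suppose that $|H\setminus K|=\beta q^{n-1}$ with $\beta>\epsilon$. Let $S$ be the number of points outside $K$ on a uniformly random line in $H$. Since two distinct points lie on exactly one line, $S$ has mean $\beta q$ and $S(S-1)$ has mean at most $\beta^2q^2$. So $S$ has variance at most $\beta q$, and Chebyshev's inequality shows that $S=0$ with probability at most $1/(\beta q)$. Finally, $H$ contains at most $2q^{2n-4}$ lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix a positive integer $m=m(n)$ with $m(m+1)\cdots(m+n-1)\le2m^n$. Then
\[
|K|\binom{m+n-1}{n}\le\frac{(mq)^n}{n!}<\binom{mq+n-1}{n},
\]
so some nonzero $F\in R$ of degree less than $mq$ has $\mult_pF\ge m$ for all $p\in K$. By Lemma~\ref{lem:line}, every line contained in $K$ lies on $Z(F)$, and hence on $Z(g)$ for some irreducible factor $g$ of $F$. Discard the lines that lie in heavy hyperplanes. For each factor $g$, of degree $\Delta$, we bound the number of remaining lines on $Z(g)$.

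\emph{Case 1: $\Delta=1$.} The set $Z(g)\cap\FF_q^n$ is contained in a hyperplane of $\FF_q^n$. By Lemma~\ref{lem:hyperplanes}, there are $O(q^{2n-5}/\epsilon)$ remaining lines on $Z(g)$.

\emph{Case 2: $2\le\Delta\le(1-2\epsilon)q$.} By Lemma~\ref{lem:low}, there are $O(\Delta q^{2n-9/2}/\epsilon)$ lines on $Z(g)$.

\emph{Case 3: $\Delta\ge2$ and $\Delta>(1-2\epsilon)q$.} Let $N$ be the number of simple lines of $g$ contained in $K$. We have
\[
\frac{\Delta}{q+\Delta}>\frac{1/2-\epsilon}{1-\epsilon}.
\]
If $N>(n-1)E/\epsilon$, then~\eqref{eq:density} would give $|K|>(1/2-\epsilon)q^n$. Hence $N\le(n-1)E/\epsilon$. By Lemma~\ref{lem:bezout}(c), at most $\Delta^2\Lambda$ lines on $Z(g)$ are not simple. Since $\Delta<mq$, the total is $O(\Delta q^{2n-5}/\epsilon)$.

The degrees of the factors sum to less than $mq$. So all but $O(q^{2n-7/2}/\epsilon)$ of the lines contained in $K$ lie in heavy hyperplanes, and there are fewer than $q$ of these.
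\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the size of the union as $(1/2-\epsilon)q^n$. If $\epsilon\le0$ there is nothing to prove. Otherwise $0<\epsilon<1/2$, and Theorem~\ref{thm:structure} gives $N\le qB+C_nq^{2n-7/2}/\epsilon$. Thus $\epsilon\le C_nq^{2n-7/2}/(N-qB)$.
\end{proof}

\section{Prime fields}\label{sec:prime}

The exponent $2n-7/2$ arose only in Case 2 above. Over a prime field that case contributes less.

\begin{theorem}\label{thm:prime}
If $q$ is prime, then Theorems~\ref{thm:main} and~\ref{thm:structure} hold with $q^{2n-4}$ in place of $q^{2n-7/2}$.
\end{theorem}

The polynomial $\delta g$ in the following proof goes back to St\"ohr and Voloch~\cite{SV86}. Hypersurfaces with $g\mid\delta g$ are known as Frobenius nonclassical, and the argument is modeled on the case of curves~\cite{HV90}.

\begin{lemma}\label{lem:prime}
Let $q$ be prime, and let $g$ be irreducible of degree $\Delta$ with $2\le\Delta<q$. Then at most $2\Delta q\Lambda$ lines lie on $Z(g)$.
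\end{lemma}

\begin{proof}
Let $v=\phi(x)-x$, and consider the derivation $\delta=\sum_iv_i\,\partial/\partial x_i$. At any point of an extended line, $v$ is parallel to that line. So every line on $Z(g)$ also lies on $Z(\delta g)$. As $\deg\delta g<2q$, the result follows from Lemma~\ref{lem:bezout}(a) once we show that $g\nmid\delta g$.

Suppose that $g\mid\delta g$, so that $\delta$ preserves the ideal $(g)$. Write $g(x+tv)=\sum_{j=0}^\Delta g_j(x)t^j$. From $\delta x_i=v_i$ and $\delta v_i=-v_i$ we get
\[
\delta\bigl(g(x+tv)\bigr)=(1-t)\frac{\partial}{\partial t}g(x+tv),
\]
that is, $(j+1)g_{j+1}=\delta g_j+jg_j$. Since $\Delta$ is less than the characteristic, induction shows that $g$ divides every $g_j$. Hence
\begin{equation}\label{eq:closed}
y+t(\phi(y)-y)\in Z(g)\qquad\text{for all }y\in Z(g)\text{ and }t\in\FF.
\end{equation}

Fix $x\in Z(g)$, and let $A_j$ be the affine span of $x,\phi(x),\dots,\phi^j(x)$ in $\FF^n$. We show by induction that $A_j\subseteq Z(g)$. Suppose that this holds for $j$ and that $A_{j+1}\ne A_j$. The Zariski closure of
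\[
\{y+t(\phi(y)-y):y\in A_j,\ t\in\FF\}
\]
is an irreducible subvariety of $A_{j+1}$ containing both $A_j$ and $\phi^{j+1}(x)$. It is therefore all of $A_{j+1}$, and it is contained in $Z(g)$ by~\eqref{eq:closed}.

For large $j$, the proper subspace $A_j$ is preserved by $\phi$, so $x$ lies in a hyperplane defined over $\FF_q$. Thus $Z(g)$ is covered by finitely many hyperplanes. This is impossible, since $g$ is irreducible and $\Delta\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
In Case 2 of the proof of Theorem~\ref{thm:structure}, use Lemma~\ref{lem:prime} in place of Lemma~\ref{lem:low}. Every factor of degree $\Delta$ now accounts for $O(\Delta q^{2n-5}/\epsilon)$ lines, and the rest of the argument is unchanged.
\end{proof}

\section{Constructions}\label{sec:sharp}

It is enough to give examples in three dimensions. Indeed, suppose that $N$ lines in $\FF_q^3$ have at most $B$ in any plane, and that $N\le q^2B$, as will be the case below. For $n\ge4$, take all lines of $\FF_q^n$ whose projection to the first three coordinates is one of the given lines. There are $q^{2n-6}N$ of them, and their union has the same density as before. The preimage of a plane contains at most $q^{2n-6}B$ of them, and any other hyperplane contains $q^{2n-8}N\le q^{2n-6}B$ of them.

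We first check the counts in Example~\ref{ex:quadric}, which shows that the constant $1/2$ is optimal. For odd $q$, the line determines $a$, and it determines $(s,2b+1)$ up to a common sign. For even $q$, it determines $a$, $s$, and $b^2+b$. So each line comes from at most two triples $(a,b,s)$. The line lies in the plane $c_1x_1+c_2x_2+c_3x_3=c_0$ exactly when
\[
c_2a+c_3(b^2+b)=c_0\quad\text{and}\quad c_1+c_2s^2+c_3(2bs+s-a)=0.
\]
If $c_3=0$, then a solution requires $c_2\ne0$, so $a$ is determined and $s$ has at most two values. If $c_3\ne0$, then eliminating $a$ leaves, for each $s$, a quadratic equation in $b$ with leading coefficient $c_3$. In both cases there are at most $2q$ solutions.

The next example shows that the exponent in Theorem~\ref{thm:main} is optimal. It is a union of translates of the Hermitian surface used in~\cite{MT04}.

\begin{example}
Let $q$ be a large square, and write $\bar x=x^{\sqrt q}$ and $\Tr x=x+\bar x$. Choose $A\subset\FF_{\sqrt q}$ of size $\lfloor\sqrt q/3\rfloor$. The set $\{x:\Tr(x_1\bar x_2+x_3)\in A\}$ has density at most $1/3$, and it contains the $q^2|A|$ lines
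\[
t\mapsto(t,\ a+st,\ b-\bar at),\qquad a\in\FF_q,\quad\Tr s=0,\quad\Tr b\in A.
\]
In a plane with $c_3\ne0$, the value of $s$ determines $a$ and $b$. A plane with $c_3=0$ determines $a$ and $s$. So we may take $B=q$, and $N-qB=\Omega(q^{5/2})$.
\end{example}

The exponent in Theorem~\ref{thm:prime} is also optimal.

\begin{example}
Let $q\ge7$, and choose $A\subset\FF_q$ of size $\lfloor q/3\rfloor$. The set $\{x:x_1x_2+x_3\in A\}$ has density at most $1/3$. It contains the $2q|A|$ lines $t\mapsto(t,a,c-at)$ and $t\mapsto(a,t,c-at)$, where $a\in\FF_q$ and $c\in A$. The planes $x_1=a$ and $x_2=a$ contain $|A|$ of them each, and any other plane contains at most two. So we may take $B=|A|$, and $N-qB=\Omega(q^2)$.
\end{example}

Finally, $qB$ cannot be replaced by a smaller constant multiple of itself.

\begin{example}
Fix $0<\eta<1$, and take $r=\lfloor(1-\eta)q\rfloor$ of the planes $x_2=sx_1-s^2$. Any two of them meet in a line and no three have a common point, so their union has density $(1-\eta^2)/2+o(1)$. From each plane take the $q^2$ lines that are not parallel to the $x_3$-axis. Then $B=q^2$ and $N=rq^2=(1-\eta-o(1))qB$.
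\end{example}

Our results do not determine the smallest union of $cq^3$ lines when $c>1/2$, and they do not classify the extremal sets. We expect that quadrics are the only obstruction to the conclusion conjectured by Lund, Saraf, and Wolf.

\begin{conjecture}
For all $c,A,\epsilon>0$ there is $c'>0$ such that the following holds for all large odd $q$. If at least $cq^3$ lines in $\FF_q^3$, with at most $Aq$ in any plane, cover at most $(1-\epsilon)q^3$ points, then at least $c'q^3$ of them are tangent to a single quadric surface.
\end{conjecture}

\end{document}
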